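\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\hh}{\widehat{H}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}

\title{Additive bases and permanents in characteristic three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A list of vectors in $\ff_p^n$ is called an additive basis if every vector is the sum of a sublist. The strong form of the Additive Basis Conjecture predicts that any $p$ linear bases together form an additive basis. It would follow from a conjecture on permanents made by Alon, Linial, and Meshulam in 1991. We prove both conjectures for $p=3$ in every dimension $n \le 7$, the second one over an arbitrary field of characteristic three. For $n \le 6$ we prove more: it suffices that the list has at least $3c-1$ vectors outside each subspace of codimension $c$, and this threshold is sharp. The proofs rest on lower bounds for the weights in the Tate cohomology of certain direct summands of the squarefree algebra.
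\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A finite list of vectors in $\ff_p^n$ is an additive basis if each vector of $\ff_p^n$ is the sum of one of its sublists. In their work on group connectivity of graphs, Jaeger, Linial, Payan, and Tarsi~\cite{JLPT92} conjectured that for each prime $p$ there is a constant $c(p)$ such that the union, with repetitions, of any $c(p)$ linear bases of $\ff_p^n$ is an additive basis. Alon, Linial, and Meshulam~\cite{ALM91} showed that $O_p(\log n)$ bases suffice, and Esperet, de Joannis de Verclos, Le, and Thomass\'e~\cite{EJLT18} treated vectors with at most two nonzero coordinates. Yu~\cite{Yu25} proved that four bases suffice when $p=3$. Very recently, Keevash~\cite{Ke26} and Zhou (see the account in~\cite{Ke26}) proved that $2(p-1)$ bases suffice for every $p$.
\smallskip

The strong form of the conjecture, that $p$ bases suffice, is open for every odd prime. It would follow from \cite[Conjecture~4.3]{ALM91}, which can be stated as follows. Place $p$ invertible $n \times n$ matrices over $\ff_p$ side by side, and repeat each row $p-1$ times; then the resulting matrix has a square submatrix of order $(p-1)n$ with nonzero permanent. The analogous statement in characteristic zero is a consequence of a theorem of Wu and Yang~\cite{WY26}. For $p=3$, the estimates of~\cite{ALM91} give the conjecture when $n \le 3$ (see \cite[Section~1.2]{Ke26}), and we know of no proof in any larger dimension.
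\smallskip

In this paper we prove the permanent conjecture, and with it the strong Additive Basis Conjecture, for $p=3$ and all $n \le 7$. The argument involves no enumeration, and it is valid over every field of characteristic three. This is a partial solution: we do not decide either conjecture for $n \ge 8$ or for $p \ge 5$. We work in the squarefree algebra, as Yu does. Grading cohomology by a weight and bounding that weight by induction over subspaces is the method of Keevash. His bound applies to all the elements annihilated by the relevant linear forms, and for these it is sharp. We go beyond it by isolating certain direct summands and by recording which linear forms divide a given element.
\smallskip

Section~\ref{sec:fundamentals} translates the problem into the language of graded modules. In Section~\ref{sec:cuspidal}, we introduce cuspidal modules. We show that a list whose permanents all vanish produces a cohomology class of small weight in a cuspidal module, and we explain how such a class decomposes along a subspace. In Section~\ref{sec:small}, we rule out invariants of very small weight that do not decompose. Section~\ref{sec:bounds} contains the main induction, which bounds the weights from below.
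\smallskip

In Section~\ref{sec:full}, we deduce the results on permanents and additive bases. For $n \le 6$, a list has the required nonzero permanent as soon as it has at least $3c-1$ vectors outside each subspace of codimension $c$, and for $n=7$ the same holds if the list has at least $21$ nonzero vectors (Theorem~\ref{thm:main}). The statement about three bases is Corollary~\ref{cor:three bases}. We also give an example showing that the threshold $3c-1$ cannot be lowered.

\bigskip
\section{Fundamentals}
\label{sec:fundamentals}

\subsection{General Notation}

We fix a field $k$ of characteristic three. The letter $V$ denotes a $k$-vector space of finite dimension $n$, and $U$ denotes its dual. For a subspace $F$ of $V$, we let $F^\perp \subseteq U$ be its annihilator, and we identify $F^\perp$ with the dual of $V/F$ and $U/F^\perp$ with the dual of $F$. For a nonzero $v \in V$, we set $U_v := \langle v \rangle^\perp$.

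A \emph{list} in $V$ is a finite set $S$ together with a vector $v_e \in V$ for each $e \in S$. It is \emph{loopless} if no $v_e$ is zero, and \emph{simple} if, in addition, no two of its vectors are parallel. We abbreviate $U_{v_e}$ to $U_e$. A \emph{flat} of $S$ is a subspace spanned by some (possibly none) of the vectors $v_e$. For a subspace $F$, we set
\[
	S_F := \{e \in S : v_e \in F\} \quad \text{ and } \quad S^F := S \setminus S_F.
\]
Unless we say otherwise, $S_F$ is regarded as a list in $F$ and $S^F$ as a list in $V/F$.

\subsection{Full Lists}

Let $R(U)$ be the quotient of the symmetric algebra of $U$ by the cubes of the elements of $U$. If $u_1, \dots, u_n$ is a basis of $U$, then $R(U) = k[u_1, \dots, u_n]/(u_1^3, \dots, u_n^3)$. This is a local self-injective algebra whose socle is spanned by $\nu_U := u_1^2 \cdots u_n^2$. The \emph{squarefree algebra} of a list $S$ is
\[
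	E(S) := k[y_e : e \in S]/(y_e^2 : e \in S).
\]
It is an $R(U)$-module on which $u \in U$ acts as multiplication by $\sum_{e \in S} u(v_e) y_e$. We say that $S$ is \emph{full} if $\nu_U \cdot 1 \neq 0$ in $E(S)$. In particular, every list in the zero space is full. The first two parts of the next lemma go back to~\cite{ALM91}.

\begin{lemma} \label{lem:full}
	Let $S$ be a list in $V$.
	\begin{enumerate}
		\item The list $S$ is full if and only if the matrix obtained from $(u_i(v_e))_{i,e}$ by repeating each row twice has a $2n \times 2n$ submatrix with nonzero permanent.
		\item If $k = \ff_3$ and $S$ is full, then some $2n$ vectors of $S$ form an additive basis of $V$.
		\item If $S_F$ and $S^F$ are both full for some subspace $F$, then $S$ is full.
	\end{enumerate}
\end{lemma}

\begin{proof}
	(1) For $I \subseteq S$ with $|I| = 2n$, the coefficient of $\prod_{e \in I} y_e$ in $\nu_U \cdot 1$ is the permanent of the submatrix with column set $I$.

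	(2) Take $I$ for which this permanent is nonzero, and let $b \in V$. The polynomial
	\[
		\prod_{i=1}^n \Big( 1 - \Big( \sum_{e \in I} u_i(v_e) t_e - u_i(b) \Big)^2 \Big)
	\]
	has degree $2n$, and the coefficient of $\prod_{e \in I} t_e$ in it is nonzero. By the Combinatorial Nullstellensatz~\cite{Al99}, it is nonzero at some $t \in \{0,1\}^I$, and then $b = \sum_{e \in I} t_e v_e$.

	(3) Set $B := F^\perp$, and write $\nu_U = \nu' \nu_B$, where $\nu'$ lifts $\nu_{U/B}$. In $E(S) = E(S_F) \otimes E(S^F)$, the component of $\nu_U \cdot 1$ having degree $2 \dim F$ in the first factor is $(\nu_{U/B} \cdot 1) \otimes (\nu_B \cdot 1)$, which is nonzero.
\end{proof}

\subsection{Weights and Tate Cohomology}

By a \emph{module} we mean a finite-dimensional $\zz$-graded $R(U)$-module. We call the grading the \emph{weight}, and we give the elements of $U$ weight $2$. A monomial of degree $d$ in $E(S)$ has weight $2d - |S|$. The elements of $U$ act on tensor products as $u \otimes 1 + 1 \otimes u$. Thus, $E(S) = \bigotimes_{e \in S} J(v_e)$, where $J(v)$ is the two-dimensional module of the list consisting of $v$ alone. We write $M \mid X$ if $M$ is isomorphic, as a graded module, to a direct summand of $X$, and we use the Krull--Schmidt Theorem freely. The elements of $M^U := \{z \in M : Uz = 0\}$ are called \emph{invariants}.

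For $j \in \zz$, we let $\hh^j(U,M) := \widehat{\operatorname{Ext}}{}^j_{R(U)}(k,M)$ be the Tate cohomology of $M$, which vanishes if $U = 0$. For a subspace $B$ of $U$, the restriction map to $\hh^j(B,M)$ is denoted by $\res_B$. If a class in $\hh^j(U,M)$ is represented by a cocycle that raises weights by $i$, then we say that the class has \emph{weight} $i + 3j$. The classes of weight $\tau$ form the space $\hh^j(U,M)_\tau$. All the elements and classes we choose below are homogeneous. For $n \ge 1$, the following standard facts are obtained from the minimal free resolution of $k$ and its dual (see~\cite{Be98} for background).
\begin{enumerate}
	\item[(T1)] We have $\hh^0(U,M) = M^U/\nu_U M$, with the weights of $M$. Also, $\hh^{-1}(U,M) = \{x \in M : \nu_U x = 0\}/UM$, and the class of $x$ has weight $\wt x + 4n - 3$.
	\item[(T2)] The ring $\bigoplus_{j \ge 0} \hh^j(U,k)$ is the tensor product of an exterior algebra on $n$ classes of degree $1$ and weight $1$ with a polynomial ring on $n$ classes of degree $2$ and weight $0$. For $j < 0$, all the weights of $\hh^j(U,k)$ are at least $3(n-1)$.
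\end{enumerate}

For a nonzero $v \in V$, let $P(v)$ be the module $k[t]/(t^3)$ on which $u$ acts as $u(v)t$. Up to shifts of the grading, $P(v) \otimes X$ is both induced and coinduced from the restriction of $X$ to $R(U_v)$.

\begin{lemma} \label{lem:sequences}
	Let $v \in V$ be nonzero, and let $X$ be a module.
	\begin{enumerate}
		\item The map $\res_{U_v}$ is injective on $\hh^j(U, P(v) \otimes X)$.
		\item There is an exact sequence, natural in $X$,
		\[
			\hh^j(U_v,X)_{\tau - 3} \longrightarrow \hh^j(U, J(v) \otimes X)_\tau \xrightarrow{\ \delta_v \ } \hh^{j+1}(U,X)_\tau.
		\]
		\item There is a map $\partial_v \colon \hh^{j-1}(U,X)_\tau \to \hh^j(U, J(v) \otimes X)_\tau$ whose image contains every class of the target that restricts to zero on $U_v$.
		\item Up to sign, $\delta_v \partial_v$ is multiplication by a nonzero class $\zeta_v \in \hh^2(U,k)_0$. If $v$ and $v'$ are not parallel, then neither are $\zeta_v$ and $\zeta_{v'}$.
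	\end{enumerate}
\end{lemma}

\begin{proof}
	Shapiro's Lemma gives an isomorphism $\hh^j(U, P(v) \otimes X) \cong \hh^j(U_v,X)$, obtained by restricting to $U_v$ and then taking the coefficient of $t^2$. This proves~(1). Now consider the exact sequences
	\[
		0 \to k \to P(v) \to J(v) \to 0 \quad \text{ and } \quad 0 \to J(v) \to P(v) \to k \to 0.
	\]
	In the first one, $P(v)$ has weights $-1,1,3$ and $k$ has weight $3$. In the second one, $P(v)$ has weights $-3,-1,1$ and $k$ has weight $-3$. After tensoring with $X$, their long exact sequences give~(2) and~(3), respectively. Their splice $0 \to k \to P(v) \to P(v) \to k \to 0$ defines $\zeta_v$. The restriction of $\zeta_v$ to a line $\langle u \rangle$ is nonzero exactly when $u(v) \neq 0$, which completes the proof of~(4).
\end{proof}

\bigskip
\section{Cuspidal Modules}
\label{sec:cuspidal}

Many summands of $E(S)$ are induced from hyperplanes of $U$, and so they belong to a problem of smaller dimension. In this section we study the remaining ones. From here through Section~\ref{sec:bounds}, we assume that $n \ge 1$ and that $S$ is a loopless list in $V$.

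\subsection{Cuspidal Modules and Essential Classes}

The following notion is analogous to that of the cap of an endo-permutation module, due to Dade~\cite{Da78}.

\begin{definition}
	An indecomposable module $M$ is \emph{$S$-cuspidal} if $M \mid E(S)$ and there are no $e \in S$ and module $X$ such that $M \mid P(v_e) \otimes X$. A class in the Tate cohomology of a module is \emph{$S$-essential} if it restricts to zero on $U_e$ for every $e \in S$.
\end{definition}

When $S$ is empty, the only $S$-cuspidal module is $k$, in weight $0$, and every class is $S$-essential.

\begin{lemma} \label{lem:basic}
	Let $M$ be an $S$-cuspidal module.
	\begin{enumerate}
		\item We have $\nu_U M = 0$. In particular, $\hh^0(U,M) = M^U$.
		\item For each $e \in S$, there is an $(S \setminus \{e\})$-cuspidal module $M'$ with $M \mid J(v_e) \otimes M'$.
		\item For each nonzero subspace $F$, there is an $S_F$-cuspidal $R(U/F^\perp)$-module $C$ with $M \mid C \otimes E(S^F)$.
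		\item The module $M$ is $S'$-cuspidal for some simple sublist $S'$ of $S$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	(1) If $\nu_U M \neq 0$, then $M$ has a free summand and so is free. Then $S \neq \emptyset$, and the surjection $P(v_e) \otimes M \to M$ splits for each $e \in S$, a contradiction.

	(2) and (3) As $M$ is indecomposable, $M \mid C \otimes E(S^F)$ for some indecomposable summand $C$ of $E(S_F)$. If $C \mid P(v_e) \otimes X$ for some $e \in S_F$, then $M \mid P(v_e) \otimes X \otimes E(S^F)$, which is not possible. This proves~(3), and the same argument proves~(2).

	(4) If $v_{e'} = a v_e$ with $e \neq e'$, then $J(v_e) \otimes J(v_{e'})$ is the direct sum of the copy of $P(v_e)$ generated by $1$ and the copy of $k$ spanned by $y_e - a y_{e'}$, which has weight $0$. Hence $M \mid E(S \setminus \{e,e'\})$, and we may repeat this step.
\end{proof}

\begin{lemma} \label{lem:essential}
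	The following statements hold.
	\begin{enumerate}
		\item Let $B$ be a subspace of $U$ contained in no $U_e$, and let $f \in \hh^j(U,E(S))$. Suppose that $\res_B f \neq 0$ and that $\res_{B \cap U_e} f = 0$ for all $e \in S$. Then, in any decomposition of $E(S)$ into indecomposable modules, $f$ has a nonzero component in an $S$-cuspidal summand.
		\item Let $M$ be $S$-cuspidal, and suppose that $\hh^j(U,M)_\tau$ contains a nonzero $S$-essential class. Then for each $e \in S$ there is an $(S \setminus \{e\})$-cuspidal module $M'$ with $\hh^{j-1}(U,M')_\tau \neq 0$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	(1) Let $f'$ be the component of $f$ in a summand $Y$ with $Y \mid P(v_e) \otimes X$. It restricts to zero on $B \cap U_e$. By Lemma~\ref{lem:sequences}(1), applied over $B$, we get $\res_B f' = 0$. Since $\res_B f \neq 0$, some cuspidal component of $f$ is nonzero.

	(2) Embed $M$ as a summand of $J(v_e) \otimes M'$ by Lemma~\ref{lem:basic}(2), and apply Lemma~\ref{lem:sequences}(3).
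\end{proof}

The next proposition explains our interest in classes of negative degree.

\begin{prop} \label{prop:obstruction}
	If $S$ is not full, then there is a flat $F$ of codimension $c \ge 1$ such that $S^F$ is not full and, for some $S^F$-cuspidal module $M$, the space $\hh^{-1}(F^\perp, M)$ contains a nonzero class of weight $4c - 3 - |S^F|$.
\end{prop}

\begin{proof}
	Choose a flat $F$ maximal such that $S^F$ is not full. Then $F \neq V$. After replacing $S$ by $S^F$, we can assume that $F = 0$, so that $S^{\langle v_e \rangle}$ is full for all $e \in S$. The lowest weight of $E(S)$ is $-|S|$, and its weight space is spanned by $1$. Hence $1$ belongs to an indecomposable summand $M$. Since $\nu_U \cdot 1 = 0$ and $1 \notin UM$, it follows from~(T1) that $1$ defines a nonzero class of weight $4n - 3 - |S|$ in $\hh^{-1}(U,M)$. In particular, $M$ is not free.

	Suppose that $M \mid P(v_e) \otimes X$ for some $e \in S$. The multiplication map $R(U) \otimes_{R(U_e)} M \to M$ is split, because it is split for induced modules and so for their summands. Thus, $M \mid R(U) \otimes_{R(U_e)} Y$ for some indecomposable $R(U_e)$-summand $Y$ of $M$. Induction preserves the lowest weight, so $1 \in Y$. Moreover, $Y$ is not free because $M$ is not. Hence $\nu_{U_e} \cdot 1 = 0$, which contradicts that $S^{\langle v_e \rangle}$ is full. Therefore $M$ is $S$-cuspidal.
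\end{proof}

\subsection{Decomposing a Class Along a Subspace}

A class that is not essential can be split into an invariant attached to a subspace $F$ and an essential class attached to $V/F$.

\begin{lemma} \label{lem:leading}
	Let $M$ be $S$-cuspidal, let $A$ be a subspace of $U$, and let $f \in \hh^j(A,M)$. Let $F$ be a nonzero subspace of $V$ such that $B := F^\perp \subseteq A$, $\res_B f \neq 0$, and $\res_{B \cap U_e} f = 0$ for all $e \in S^F$. Regard $M$ as a summand of $C \otimes E(S^F)$, as in Lemma~\ref{lem:basic}(3). Then
	\begin{equation} \label{eq:leading}
		\res_B f = \sum_{i=1}^m z_i \otimes c_i \in C \otimes \hh^j(B, E(S^F)),
	\end{equation}
	where the $c_i$ are linearly independent $S^F$-essential classes, $z_1 \neq 0$, $A z_1 = 0$, and $\wt f = \wt z_1 + \wt c_1$.
\end{lemma}

\begin{proof}
	As $B$ annihilates $C$, we have $\hh^j(B', C \otimes E(S^F)) = C \otimes \hh^j(B', E(S^F))$ for every subspace $B'$ of $B$. So $\res_B f$ lies in the tensor product of $C$ with the space of $S^F$-essential classes. Expanding in a homogeneous basis of that space gives~\eqref{eq:leading} with all $z_i \neq 0$. Order the terms so that $z_1$ has the largest weight.

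	Multiplication by $u \in A$ is an endomorphism of $M$ that induces zero on $\hh^j(A,M)$. Hence it annihilates $\res_B f$, that is, $\sum_i (u z_i \otimes c_i + z_i \otimes u c_i) = 0$. The part of this sum whose first factor has weight $\wt z_1 + 2$ is the sum of the terms $u z_i \otimes c_i$ with $\wt z_i = \wt z_1$. The independence of the $c_i$ now gives $u z_1 = 0$.
\end{proof}

If $f \in \hh^j(U,M)$ is not $S$-essential, then Lemma~\ref{lem:leading} applies with $A = U$ to any flat $F$ that is maximal subject to $\res_{F^\perp} f \neq 0$. Such a flat satisfies $0 \neq F \neq V$, and we call it a \emph{detecting flat} of $f$. The first part of the next proposition is a version, for cuspidal modules, of Keevash's weight bound \cite[Theorem~1.2]{Ke26}.

\begin{prop} \label{prop:nonnegative}
	Let $M$ be an $S$-cuspidal module.
	\begin{enumerate}
		\item For every $j \in \zz$, all the weights of $\hh^j(U,M)$ are nonnegative. Consequently, $\wt c_1 \ge 0$ in Lemma~\ref{lem:leading}.
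		\item If $n = 2$, then all the weights of $M$ are at least $-4$.
	\end{enumerate}
\end{prop}

\begin{proof}
	(1) The second assertion follows from the first one, applied over $B$, and Lemma~\ref{lem:essential}(1). We prove the first one by induction on $n$ and then on $|S|$. Let $f$ be a nonzero class. If $S$ is empty, we use~(T2). If $S$ is nonempty and $f$ is $S$-essential, we use Lemma~\ref{lem:essential}(2). Otherwise, we apply Lemma~\ref{lem:leading} to a detecting flat. Then $z_1$ is a nonzero class in $\hh^0(U/B, C)$ by Lemma~\ref{lem:basic}(1). Since $U/B$ and $B$ have dimension less than $n$, both $\wt z_1$ and $\wt c_1$ are nonnegative.

	(2) We claim that every nonzero class $f$ of negative degree has weight at least $1$. We induct on $|S|$, and we can assume that $S$ is simple by Lemma~\ref{lem:basic}(4). Essential classes are handled as in~(1). If $f$ has a detecting flat $F$, then $F$ is a line and $S_F$ has one element $e$. Thus, $C = J(v_e)$ and $z_1$ is a multiple of $y_e$, whence $\wt f \ge \wt z_1 = 1$. This proves the claim. By~(T1), a nonzero $x \in M$ of lowest weight defines a nonzero class of degree $-1$ and weight $\wt x + 5$, and so $\wt x \ge -4$.
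\end{proof}

\bigskip
\section{Essential Invariants of Small Weight}
\label{sec:small}

The goal of this section is to show that, in dimensions two and three, an essential invariant has weight at least three. We first bound the weights that appear after restricting to a hyperplane.

\begin{lemma} \label{lem:hyperplane}
	Assume that $n \in \{2,3\}$. Let $M$ be $S$-cuspidal, and let $v$ be a nonzero vector parallel to no vector of $S$. Then, for every $j \in \zz$, all the weights of $\hh^j(U_v,M)$ are nonnegative.
\end{lemma}

\begin{proof}
	Let $f \in \hh^j(U_v,M)$ be nonzero. Among the subspaces spanned by $v$ and some vectors of $S$, choose $F$ maximal such that $f$ has nonzero restriction to $B := F^\perp$. Then $F \neq V$, and Lemma~\ref{lem:leading} applies with $A = U_v$. Because $\wt c_1 \ge 0$, it suffices to show that $\wt z_1 \ge 0$.

	If $\dim F = 1$, then $S_F$ is empty, so $C = k$ and $\wt z_1 = 0$. This settles the case $n = 2$. Suppose now that $\dim F = 2$, and let $u$ span $U_v/B$, so that $u z_1 = 0$. If $z_1$ defines a nonzero class in $\hh^0(U_v/B, C)$, then $\wt z_1 \ge 0$ by the case $n = 2$. Otherwise $z_1 \in u^2 C$, and $\wt z_1 \ge -4 + 4 = 0$ by Proposition~\ref{prop:nonnegative}(2).
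\end{proof}

\begin{prop} \label{prop:small}
	Assume that $n \in \{2,3\}$ and that $S$ is simple and nonempty. If $M$ is $S$-cuspidal, then every nonzero $S$-essential class in $\hh^0(U,M)$ has weight at least $3$.
\end{prop}

\begin{proof}
	Set $N := |S|$. Composing the maps $\delta_{v_e}$ for all $e \in S$, we obtain weight-preserving maps
	\[
		\omega_S \colon \hh^j(U,E(S)) \longrightarrow \hh^{j+N}(U,k).
	\]
	They are induced by the tensor product of $N$ extension classes, and so, up to sign, they do not depend on the order of composition.

	We claim that there is a split embedding $\iota \colon M \to E(S)$ such that $\omega_S \iota_*$ is injective on $\hh^j(U,M)_\tau$ for all $j \in \zz$ and all $\tau \le 2$. We induct on the size of the list, the claim being trivial for the empty one. Take $e \in S$, set $S' := S \setminus \{e\}$, and let $\varphi \colon M \to J(v_e) \otimes M'$ be a split embedding as in Lemma~\ref{lem:basic}(2). Let $\iota' \colon M' \to E(S')$ be given by the induction hypothesis, and set $\iota := (1 \otimes \iota') \varphi$. By naturality,
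	\[
		\omega_S \iota_* = \pm \, (\omega_{S'} \iota'_*) \, \delta_{v_e} \, \varphi_*.
	\]
	Lemma~\ref{lem:hyperplane} shows that $\hh^j(U_e,M')_{\tau - 3} = 0$ for $\tau \le 2$. So $\delta_{v_e}$ is injective in these weights by Lemma~\ref{lem:sequences}(2), and the claim follows.

	Now let $z \in \hh^0(U,M)_\tau$ be $S$-essential, with $\tau \le 2$. For each $e \in S$, Lemma~\ref{lem:sequences}(3) allows us to write $\iota_* z = \partial_{v_e} f_e$, and then
	\[
		\omega_S \iota_* z = \pm \, \zeta_{v_e} \cdot \omega_{S \setminus \{e\}}(f_e).
	\]
	By~(T2), the last factor is zero if it has negative degree. Hence $\omega_S \iota_* z$ is divisible by each $\zeta_{v_e}$ in $\bigoplus_{j \ge 0} \hh^j(U,k)$. This ring is a free module over its polynomial subring, in which the $\zeta_{v_e}$ are pairwise non-associated primes because $S$ is simple. Therefore $\omega_S \iota_* z$, which has degree $N$, is divisible by a class of degree $2N$. Thus, $\omega_S \iota_* z = 0$, and $z = 0$ by the claim.
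\end{proof}

\bigskip
\section{Lower Bounds for the Weights}
\label{sec:bounds}

We now prove two bounds by a joint induction, one for classes of negative degree and one for invariants. The second says that an invariant of small weight lies outside $DM$ for some large subspace $D$ of $U$. Both bounds improve when the list is sparse.

\begin{definition}
	Let $s \in \{-2, 0, \infty\}$. We say that $S$ is \emph{$s$-sparse} if $|S_G| \le 3 \dim G + s$ for every nonzero subspace $G$ of $V$. We say that $S$ is \emph{weakly $s$-sparse} if this inequality holds for every nonzero proper subspace $G$ of $V$.
\end{definition}

\begin{theorem} \label{thm:weights}
	Let $(\lambda, s)$ be one of the pairs $(3, \infty)$, $(4,0)$, and $(5,-2)$, and let $M$ be an $S$-cuspidal module.
	\begin{enumerate}
		\item If $S$ is weakly $s$-sparse and $f \in \hh^j(U,M)$ is nonzero with $j < 0$, then
		\[
			\wt f \ge \min\{n-1, \lambda\}.
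		\]
		\item If $S$ is $s$-sparse and $f \in M^U = \hh^0(U,M)$ is nonzero, then there is a flat $G$ of $S$ such that
		\[
			f \notin G^\perp M \quad \text{ and } \quad \wt f \ge \min\{\dim G, \lambda\}.
		\]
	\end{enumerate}
\end{theorem}

\begin{proof}
	We prove both statements together by induction on $\lambda$, then on $n$, and then on $N := |S|$. Sublists inherit the sparsity hypotheses, and their flats are flats of $S$. So we can assume that $S$ is simple by Lemma~\ref{lem:basic}(4). If $S$ is empty, then~(1) follows from~(T2), while~(2) holds with $G = 0$. For nonempty $S$, we consider three cases.
	\smallskip

	CASE 1: $f$ is not $S$-essential. Take a detecting flat $F$, and keep the notation of Lemma~\ref{lem:leading}. Under either hypothesis, $S_F$ is an $s$-sparse list in $F$. Applying~(2) to the invariant $z_1$ of $C$, we obtain a flat $F' \subseteq F$ of dimension $r$ such that, with $D := F'^\perp \subseteq U$,
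	\[
		z_1 \notin DC \quad \text{ and } \quad \wt z_1 \ge \min\{r, \lambda\}.
	\]
	Choose a homogeneous linear functional $\theta \colon C \to k$ with $\theta(DC) = 0$ and $\theta(z_1) \neq 0$. Then $\theta \otimes 1 \colon C \otimes E(S^F) \to E(S^F)$ is $R(D)$-linear. Let $T$ denote the loopless list $S^F$ regarded in $V/F'$, so that $E(T)$ is the restriction of $E(S^F)$ to $R(D)$, and set
	\[
		g := (\theta \otimes 1)_* \res_D f \in \hh^j(D, E(T)).
	\]
	Here $j = 0$ in the situation of~(2). We have $\wt f = \wt z_1 + \wt g$. By~\eqref{eq:leading}, the class $\res_B g = \sum_i \theta(z_i) c_i$ is nonzero and $S^F$-essential. Hence Lemma~\ref{lem:essential}(1) shows that $g$ has a nonzero component $g_0$ in a $T$-cuspidal summand $M_0$ of $E(T)$.

	Set $\lambda' := \max\{3, \lambda - r\}$, and let $s'$ be the value paired with $\lambda'$. We check that $T$ is $s'$-sparse if $S$ is $s$-sparse, and weakly $s'$-sparse if $S$ is weakly $s$-sparse. This is clear if $r = 0$, and there is nothing to check if $\lambda' = 3$. In the remaining case, $\lambda = 5$ and $r = 1$. As $T$ omits at least one vector of $S$ lying in $F'$, a nonzero subspace $G/F'$ (a proper one, in the weak case) contains at most
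	\[
		|S_G| - 1 \le 3 \dim G - 3 = 3 \dim (G/F')
	\]
	vectors of $T$, as required. Note also that $|T| < N$ and that, for every integer $a \ge 0$,
	\begin{equation} \label{eq:min}
		\min\{r, \lambda\} + \min\{a, \lambda'\} \ge \min\{r + a, \lambda\}.
	\end{equation}

	If $j < 0$, the induction hypothesis gives $\wt g_0 \ge \min\{n - r - 1, \lambda'\}$, and~(1) follows from~\eqref{eq:min}. If $j = 0$, then $g_0$ is the component in $M_0$ of the element $(\theta \otimes 1)(f)$. The induction hypothesis gives a flat $G/F'$ of $T$ such that $g_0 \notin G^\perp M_0$ and $\wt g_0 \ge \min\{\dim G - r, \lambda'\}$. The subspace $G$ is a flat of $S$. Since $G^\perp \subseteq D$ and $g_0$ is the image of $f$ under an $R(D)$-linear map $M \to M_0$, we see that $f \notin G^\perp M$. Now~(2) follows from~\eqref{eq:min}.
	\smallskip

	CASE 2: $f$ is $S$-essential and $j < 0$. By Lemma~\ref{lem:essential}(2), a cuspidal module of a shorter list has a nonzero class of degree $j - 1$ and weight $\wt f$. So~(1) holds by induction.
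	\smallskip

	CASE 3: $f$ is $S$-essential and $j = 0$. Let $G$ be the span of $S$. Then $G^\perp M = 0$, so it suffices to prove that $\wt f \ge \min\{n, \lambda\}$. If $n = 1$, then $S = \{e\}$ and $f$ is a multiple of $y_e$, which has weight $1$. If $n \in \{2,3\}$, then we use Proposition~\ref{prop:small}. Suppose, then, that $n \ge 4$ and $\wt f < \min\{n, \lambda\}$.

	For each $e \in S$, Lemma~\ref{lem:essential}(2) gives a nonzero class of degree $-1$ and weight $\wt f$ in a cuspidal summand of $E(S \setminus \{e\})$. Statement~(1) for $S \setminus \{e\}$ yields $\wt f \ge \min\{n-1, \lambda\}$. Hence $\wt f = n-1$ and $n \le \lambda$. By~(T1), the class is represented by a nonzero element $x_e \in E(S \setminus \{e\})$ with $\nu_U x_e = 0$, whose degree $d$ satisfies $2d - (N-1) + 4n - 3 = n - 1$. Therefore
	\[
		3n - 1 + 2d = N \le 3n + s.
	\]
	As $\lambda \ge n \ge 4$, this forces $(\lambda, s) = (4,0)$, $n = 4$, $d = 0$, and $N = 11$. Thus, $\nu_U \cdot 1 = 0$ in $E(S \setminus \{e\})$ for every $e \in S$. This means that every monomial of $\nu_U \cdot 1 \in E(S)$ contains all $11$ variables. Since $\nu_U \cdot 1$ has degree $8$, the list $S$ is not full.

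	Let $F$ and $c$ be as in Proposition~\ref{prop:obstruction}. Because $S$ is $0$-sparse, $|S^F| \ge 11 - 3 \dim F = 3c - 1$. So a cuspidal module in dimension $c \le 4$ has a nonzero class of degree $-1$ and weight at most $c - 2$. This contradicts~(1) for $\lambda = 3$.
\end{proof}

\bigskip
\section{Permanents and Additive Bases}
\label{sec:full}

We are ready to turn the bounds of Section~\ref{sec:bounds} into criteria for a list to be full.

\subsection{A Sharp Criterion in Small Dimension}

\begin{theorem} \label{thm:main}
	Let $k$ be a field of characteristic three, and let $S$ be a list of nonzero vectors in a $k$-vector space $V$ of dimension $n \le 7$. Suppose that
	\begin{equation} \label{eq:Hall}
		|S^F| \ge 3 \codim F - 1 \quad \text{ for every proper subspace } F \text{ of } V.
	\end{equation}
	If $n = 7$, suppose also that $|S| \ge 21$. Then $S$ is full.
\end{theorem}

\begin{proof}
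	Let $S$ be a counterexample with $n$ minimal, so that $n \ge 1$. For each nonzero subspace $F$, the list $S^F$ satisfies~\eqref{eq:Hall} in $V/F$, which has dimension at most $6$. Hence $S^F$ is full.

	We claim that $S$ is weakly $(-2)$-sparse. If not, take a nonzero proper subspace $F$ of least dimension with $|S_F| \ge 3 \dim F - 1$. Every proper subspace $G$ of $F$ satisfies $|S_G| \le 3 \dim G$, and so $S_F$ satisfies~\eqref{eq:Hall} in $F$. By the minimality of $n$, the list $S_F$ is full. Then $S$ is full by Lemma~\ref{lem:full}(3), a contradiction.

	The flat provided by Proposition~\ref{prop:obstruction} must be $0$, by the first paragraph. So some $S$-cuspidal module has a nonzero class of degree $-1$ and weight $4n - 3 - |S|$. Theorem~\ref{thm:weights}(1), with $\lambda = 5$, gives
	\[
		4n - 3 - |S| \ge \min\{n-1, 5\}.
	\]
	This says that $|S| \le 3n - 2$ if $n \le 6$, and that $|S| \le 20$ if $n = 7$. Either inequality contradicts our hypotheses.
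\end{proof}

The threshold in~\eqref{eq:Hall} cannot be lowered, even for the single subspace $F = 0$.

\begin{example} \label{ex:sharp}
	Let $a_0, \dots, a_{n-1}$ be a basis of $\ff_3^n$. Let $S$ consist of $a_0$ and of the triples $a_i, \, a_i + a_0, \, a_i - a_0$ for $1 \le i \le n-1$, so that $|S| = 3n - 2$. A subspace that contains $a_0$ contains either all or none of each triple, while any other subspace contains at most one vector of each triple. In both cases, a nonzero subspace $F$ satisfies $|S_F| \le 3 \dim F - 2$, and so $|S^F| \ge 3 \codim F$. However, a sublist whose sum lies in $\langle a_0 \rangle$ must contain all or none of each triple, and each triple has sum zero. Hence $-a_0$ is not the sum of a sublist, and $S$ is not full by Lemma~\ref{lem:full}(2).
\end{example}

In arbitrary dimension, we obtain the following criterion. For comparison, \cite[Corollary~1.3]{Ke26} gives the same conclusion over $\ff_3$ from the bound $|S^F| \ge 4c - 1$.

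\begin{cor} \label{cor:all dimensions}
	Let $S$ be a list of nonzero vectors in $V$. If $|S^F| \ge \max\{3c - 1, \, 4c - 5\}$ for every subspace $F$ of codimension $c \ge 1$, then $S$ is full.
\end{cor}

\begin{proof}
	Otherwise, Proposition~\ref{prop:obstruction} and Theorem~\ref{thm:weights}(1), with $\lambda = 3$, give a flat $F$ of codimension $c \ge 1$ with $4c - 3 - |S^F| \ge \min\{c-1, 3\}$. This contradicts the hypothesis.
\end{proof}

\subsection{Three Bases}

We can now establish the conjecture of Alon, Linial, and Meshulam and the strong Additive Basis Conjecture for $p = 3$ and $n \le 7$.

\begin{cor} \label{cor:three bases}
	For every $n \le 7$, the following statements hold.
	\begin{enumerate}
		\item If $A_1, A_2, A_3$ are invertible $n \times n$ matrices over a field of characteristic three, then
		\[
			\begin{pmatrix} A_1 & A_2 & A_3 \\ A_1 & A_2 & A_3 \end{pmatrix}
		\]
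		has a $2n \times 2n$ submatrix with nonzero permanent.
		\item The union, with repetitions, of any three linear bases of $\ff_3^n$ contains $2n$ vectors that form an additive basis.
	\end{enumerate}
\end{cor}

\begin{proof}
	A basis has at least $c$ vectors outside each subspace of codimension $c$. So a union of three bases satisfies the hypotheses of Theorem~\ref{thm:main}, and both statements follow from Lemma~\ref{lem:full}.
\end{proof}

Two bases do not suffice in Corollary~\ref{cor:three bases}(2) when $n \ge 2$. Indeed, for $n = 2$ the list of Example~\ref{ex:sharp} is a union of two bases, and in higher dimension one can append two copies of each further basis vector. Two bases do suffice for a permanent of order $n$, which is the case $p = 3$, $t = 2$ of Yu's formulation of the permanent conjecture (see \cite[Conjecture~6.1]{WY26}).

\begin{cor}
	Let $A_1$ and $A_2$ be invertible $n \times n$ matrices over a field of characteristic three, with $n \le 7$. Then $(A_1 \ A_2)$ has an $n \times n$ submatrix with nonzero permanent.
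\end{cor}

\begin{proof}
	Apply Corollary~\ref{cor:three bases}(1) with $A_3$ the identity matrix, and expand the nonzero permanent along the columns taken from $A_3$. Each of these columns removes one copy of a different row. We obtain a square matrix with nonzero permanent whose columns come from $A_1$ and $A_2$ and which retains at least one copy of every row. Its Laplace expansion along one copy of each row must have a nonzero term.
\end{proof}

\begin{remark}
	The restriction on $n$ enters through CASE~3 in the proof of Theorem~\ref{thm:weights}. Suppose one could show, in every dimension $n$ and for every nonempty simple list, that the nonzero essential invariants of cuspidal modules have weight at least $n$. Then the same induction would give Theorem~\ref{thm:weights} with $\lambda = s = \infty$, and so~\eqref{eq:Hall} would imply fullness for all $n$. Without a sparsity hypothesis, we have proved this bound only for $n \le 3$, and we do not know whether it holds in general.
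\end{remark}

\bigskip
\begin{thebibliography}{99}

\bibitem{Al99} N. Alon, \emph{Combinatorial Nullstellensatz}, Combin. Probab. Comput. \textbf{8} (1999) 7--29.

\bibitem{ALM91} N. Alon, N. Linial, and R. Meshulam, \emph{Additive bases of vector spaces over prime fields}, J. Combin. Theory Ser. A \textbf{57} (1991) 203--210.

\bibitem{Be98} D. J. Benson, \emph{Representations and Cohomology I, II}, 2nd ed., Cambridge University Press, Cambridge, 1998.

\bibitem{Da78} E. C. Dade, \emph{Endo-permutation modules over $p$-groups, I}, Ann. of Math. \textbf{107} (1978) 459--494.

\bibitem{EJLT18} L. Esperet, R. de Joannis de Verclos, T.-N. Le, and S. Thomass\'e, \emph{Additive bases and flows in graphs}, SIAM J. Discrete Math. \textbf{32} (2018) 534--542.

\bibitem{JLPT92} F. Jaeger, N. Linial, C. Payan, and M. Tarsi, \emph{Group connectivity of graphs: a nonhomogeneous analogue of nowhere-zero flow properties}, J. Combin. Theory Ser. B \textbf{56} (1992) 165--182.

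\bibitem{Ke26} P. Keevash, \emph{A proof of the Additive Basis Conjecture}, preprint, 2026, arXiv:2612.28575.

\bibitem{WY26} H. Wu and N. Yang, \emph{Proof of the Weighted Permanent Conjecture}, preprint, 2026, arXiv:2612.29378.

\bibitem{Yu25} Y. Yu, \emph{Note on the Additive Basis Conjecture}, preprint, 2025.

\end{thebibliography}

\end{document}
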